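\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\V}{\overline V}
\newcommand{\nbc}{\textbf{nbc}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{Resolutions and quadraticity of Orlik--Solomon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=E/I$ be the Orlik--Solomon algebra of a simple matroid. Denham and
Yuzvinsky found generators and relations for the annihilator of $I$. We give its
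entire minimal free resolution in closed form, for every such matroid and over
every commutative ring. Over a field, the dual complex is the minimal injective
resolution of $A$. We also show that the quadraticity of $A$ depends on the
characteristic: it can fail at exactly any prescribed finite set of primes. A
related construction gives rational arrangements whose fundamental groups have
any given finite abelian group as a summand of the third lower central series
quotient.
\end{abstract}
\maketitle

\section{Introduction}

A simple matroid $M$ on $[n]=\{1,\dots,n\}$ determines a homogeneous ideal $I$ in
the exterior algebra $E$ on $n$ generators. The quotient $A=E/I$ is the
Orlik--Solomon (OS) algebra of $M$. When $M$ comes from a complex hyperplane
arrangement, $A$ is the cohomology ring of the complement \cite{OT}. We take up
the two problems about $A$ that Denham and Yuzvinsky studied in \cite{DY}.

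The first is to write down the minimal injective resolution of the $E$-module $A$
or, dually, the minimal free resolution of the annihilator $I^0$ of $I$.
Eisenbud, Popescu and Yuzvinsky \cite{EPY} proved that this resolution is linear
and found its Betti numbers; see also K\"ampf and R\"omer \cite{KR}. The argument
passes to an initial ideal and does not produce the maps. Denham and Yuzvinsky
found a Gr\"obner basis of $I^0$ indexed by flags of flats, and they described the
first syzygies by means of a family of trees and a change of basis. The
resolution has since been used to study resonance and Chen groups \cite{SS}, but
we know of no general description of its later differentials.

The second problem is to recognize from $M$ when $A$ is quadratic, that is, when
$I$ equals the ideal $J$ generated by $I_2$. Falk \cite{Fa} showed that $M$ must
be line-closed. A stronger necessary condition, $3$-independence, is given in
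\cite{DY} together with an example showing that it is not sufficient. (For recent
progress on the related Koszul property see \cite{LLM}.) Neither condition
involves the coefficients. Any dependence on the coefficients comes from torsion
in the integral module of minimal generators of $I$. M\u acinic, Matei and
Papadima \cite{MMP} asked whether this module is torsion-free, and the preprint
\cite{Ma} claims that it always is.

We solve the first problem completely (Theorem~\ref{resolution}). The $k$th term
of the resolution has a basis of pairs consisting of an \nbc-base $B$ and a
monomial of degree $k$ in the elements that are not internally active in $B$. One
formula gives all the differentials, and its coefficients are $0$ or $\pm1$
according to whether a certain graph is a tree. The main step is to replace the
flags of \cite{DY} by flags adapted to internal activity. With the new generators,
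multiplication by $E$ can only enlarge the active set, and the resolution follows
from this monotonicity. The proof works over any commutative ring and does not use
\cite{EPY}.

For the second problem, we show that no criterion independent of the
characteristic exists. Over $\Z$, every finitely generated abelian group occurs as
$I_3/J_3$ for a matroid of rank $3$ (Theorem~\ref{universal}). Every finite abelian
group occurs as a summand of $I_3/J_3$ for a matroid representable over $\Q$
(Theorem~\ref{rational}). Thus the claim of \cite{Ma} is incorrect; we identify the
step that fails at the end of the paper. We also obtain torsion in the third lower
central series quotient of an arrangement group, the first quotient in which it
can occur. Torsion in the fourth was found in \cite{AGV}. We do not decide whether
quadraticity itself can depend on the characteristic for matroids representable
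over $\mathbb C$.

Section 2 collects what we need about flags and activities. In Section 3 we
construct dual bases of $A$ and $I^0$, and in Section 4 the resolution. Sections 5
and 6, which are independent of Sections 3 and 4, treat quadraticity and torsion.

\section{Flags and activities}

Let $R$ be a commutative ring with $1$, and let $M$ be a simple matroid of rank
$\ell\ge1$ on $[n]$. Let $E$ be the exterior algebra over $R$ on $e_1,\dots,e_n$.
For $S\subseteq[n]$, write $e_S$ for the product of the $e_i$, $i\in S$, in
increasing order. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and
$S-i$. The derivation $\partial$ of degree $-1$ with $\partial e_i=1$ satisfies
\begin{equation}\label{pure}
\partial(e_{i_0}e_{i_1}\cdots e_{i_p})=(e_{i_1}-e_{i_0})\cdots(e_{i_p}-e_{i_0}).
\end{equation}
In particular $\partial e_S$ is divisible by $e_u-e_v$ for any distinct $u,v\in S$.
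The OS ideal $I$ is generated by the $\partial e_S$ with $S$ dependent, and circuits
suffice. Put $A=E/I$ and $I^0=\{v\in E\mid Iv=0\}$.

A set is \nbc\ if it contains no set $C-\min C$ with $C$ a circuit. An \nbc-set
$T\neq\emptyset$ is independent and contains the least element of its closure
$\cl T$. The monomials $e_T$ with $T$ \nbc\ form an $R$-basis of $A$ \cite{Bj,OT}.
Hence $I$ is an $R$-summand of $E$, and multiplication gives perfect pairings
\begin{equation}\label{pairing}
A_p\times(I^0)_{n-p}\longrightarrow E_n=Re_{[n]}.
\end{equation}

Let $F=(\emptyset=X_0\subset X_1\subset\dots\subset X_\ell=[n])$ be a maximal flag of
flats. Its \emph{parts} are the sets $S_i=X_i\setminus X_{i-1}$. As in \cite{DY}, put
\[
z(F)=\pm\,\partial e_{S_1}\cdots\partial e_{S_\ell}.
\]
Then $(e_u-e_v)z(F)=0$ whenever $u$ and $v$ lie in the same part. We fix the sign by
requiring $e_{u_1}\cdots e_{u_\ell}z(F)=e_{[n]}$ for $u_i\in S_i$. If $C$ is a circuit
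and $X_i$ is the first flat of $F$ containing it, then
\begin{equation}\label{two}
|C\cap S_i|\ge2,
\end{equation}
since each element of $C$ is in the closure of the others. So $z(F)\in I^0$.

For $v\in E_\ell$ define $\langle v,F\rangle\in R$ by $vz(F)=\langle v,F\rangle e_{[n]}$.
If $f_i=\sum_uf_{iu}e_u$, then
\begin{equation}\label{det}
\langle f_1\cdots f_\ell,F\rangle=\det\Bigl(\sum_{u\in S_k}f_{iu}\Bigr)_{1\le i,k\le\ell}.
\end{equation}

For a non-spanning set $T$ put $\nu(T)=\min([n]\setminus\cl T)$. For a base $B$ and
$b\in B$ put
\[
\phi_B(b)=\nu(B-b)\le b .
\]
The element $b$ is (internally) \emph{active} if $\phi_B(b)=b$, and \emph{passive}
otherwise. If $b$ is passive then $\phi_B(b)\notin B$. We write $\alpha(B)$ for the
set of active elements of $B$.

For $u\in[n]$ let $B(u)=\{b\in B\mid u\notin\cl(B-b)\}$. This is the smallest subset
of $B$ whose closure contains $u$, and $B(u)+u$ is a circuit if $u\notin B$. By
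definition,
\begin{equation}\label{phi}
\phi_B(b)=\min\{u\mid b\in B(u)\}.
\end{equation}

The first lemma is the standard partition of the broken circuit complex into
intervals \cite{Bj}. We include the short proof.

\begin{lemma}\label{intervals}
\begin{enumerate}
\item If $T$ is a non-spanning \nbc-set, then $T+\nu(T)$ is \nbc.
\item If $B$ is a base and $\emptyset\ne L\subseteq\alpha(B)$, then $\nu(B\setminus L)=\min L$.
\item Every \nbc-set is uniquely of the form $B\setminus L$ with $B$ an \nbc-base and
$L\subseteq\alpha(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $C-\min C\subseteq T+\nu(T)$ for a circuit $C$. Then $\nu(T)\in C-\min C$,
so $\min C<\nu(T)$ and $\min C\in\cl T$. This puts $\nu(T)$ in $\cl T$, a contradiction.

(2) If $u<\min L$, then $B(u)\cap L=\emptyset$ by \eqref{phi}, so
$u\in\cl(B\setminus L)$. The element $\min L$ is not in this closure.

(3) Replace $T$ by $T+\nu(T)$ until a base is reached. That base is \nbc\ by (1). Each
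adjoined element is active in it, because all smaller elements are spanned by those
already present. By (2), the procedure recovers $B$ from $B\setminus L$.
\end{proof}

\begin{lemma}\label{exchange}
Let $b$ be a passive element of an \nbc-base $B$, let $c=\phi_B(b)$, and let
$B'=B-b+c$. Then $B'$ is an \nbc-base, $c$ is active in $B'$, and
$\phi_{B'}(b')=\phi_B(b')$ for every $b'\in B$ with $\phi_B(b')\ne c$. In particular
$\alpha(B')\supsetneq\alpha(B)$.
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma~\ref{intervals}(1) and the equality
$B'-c=B-b$. If $\phi_B(b')>c$, then $c\in\cl(B-b')$, so $B'-b'$ and $B-b'$ have the
same closure. If $\phi_B(b')<c$, apply \eqref{phi}: for $u<c$ we have
$B(u)\subseteq B-b$, and therefore $B'(u)=B(u)$. Finally $c\notin B$, so every
$a\in\alpha(B)$ has $\phi_B(a)\ne c$.
\end{proof}

\section{Dual bases}

In this section and the next, $B$, $B'$ and $B''$ denote \nbc-bases. List the elements
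of $B$ as $b_1,\dots,b_\ell$ by taking \emph{first the passive elements in decreasing
order and then the active elements in increasing order}. Let $F_B$ be the flag with
flats $X_i=\cl\{b_1,\dots,b_i\}$, and put
\[
y_B=z(F_B)\in(I^0)_{n-\ell}.
\]
(The generators in \cite{DY} are obtained by listing all of $B$ in decreasing order.)
Put also
\[
\theta_B=f_1\cdots f_\ell,\qquad
f_i=\begin{cases}e_{b_i}-e_{\phi_B(b_i)}&\text{if $b_i$ is passive,}\\
e_{b_i}&\text{if $b_i$ is active.}\end{cases}
\]
Thus $\theta_B=\eta_Be_{\alpha(B)}$, where $\eta_B$ is the product of the passive
factors. For $\alpha(B)=\{1\}$, products of this kind appear as Ziegler's basic cycles
in the reduced broken circuit complex \cite{Zi}. The pairing of $A$ with flags goes
back to Schechtman and Varchenko \cite{SV}.

\begin{lemma}\label{vanish}
If $\eta_By_{B'}\ne0$, then $\alpha(B')\subseteq\alpha(B)$.
\end{lemma}

\begin{proof}
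Suppose $a\in\alpha(B')\setminus\alpha(B)$. Let $X$ be the last flat of $F_{B'}$ not
containing $a$. It is spanned by $B'\setminus\{a'\in\alpha(B')\mid a'\ge a\}$, so
$\nu(X)=a$ by Lemma~\ref{intervals}(2).

Choose $b\in B\setminus X$ with $c=\phi_B(b)$ as small as possible. Since $a\notin X$,
the set $B(a)$ is not contained in $X$, and \eqref{phi} gives $c\le a$. If $b$ were
active, then $c=b\notin X$ would force $b=a$, contrary to $a\notin\alpha(B)$. So $b$ is
passive and $c\notin B$. It follows that the set $Y=\phi_B^{-1}(c)$ consists of passive
elements, and $\eta_B$ is divisible by
\[
\prod_{b'\in Y}(e_{b'}-e_c)=\pm\,\partial e_{Y+c}.
\]

Consider the circuit $C=B(c)+c$. It contains $b$, so it is not contained in $X$. Each
$b'\in B(c)\setminus Y$ has $\phi_B(b')<c$ and therefore lies in $X$. Hence
$C\setminus X\subseteq Y+c$. By \eqref{two}, two elements $u,v$ of $Y+c$ lie in the same
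part of $F_{B'}$. Then $e_u-e_v$ divides $\eta_B$ and annihilates $y_{B'}$, so
$\eta_By_{B'}=0$.
\end{proof}

\begin{lemma}\label{delta}
We have $\langle\theta_B,F_B\rangle=1$, and $\langle\theta_{B'},F_B\rangle=0$ for $B'\ne B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{vanish} we may assume $\alpha(B)\subseteq\alpha(B')$. Expand the product
$\theta_{B'}$. A nonzero term arises by replacing some passive elements of $B'$, with
distinct values of $\phi_{B'}$, by those values. Making the replacements one at a time
and using Lemma~\ref{exchange}, we see that the term is $\pm e_{B''}$ for an \nbc-base
$B''$ with $\alpha(B'')\supseteq\alpha(B')$. The inclusion is strict unless nothing was
replaced.

Suppose $\langle e_{B''},F_B\rangle\ne0$. Then $B''$ has one element in each part of
$F_B$, so $B''\cap X_i$ is an \nbc-set spanning $X_i$ and contains $\min X_i$. If $b_i$ is
passive, it is the least element of the \nbc-set $\{b_1,\dots,b_i\}$, whence
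$b_i=\min X_i\in B''$. The active elements of $B$ lie in $B''$ as well, because
$\alpha(B)\subseteq\alpha(B')\subseteq\alpha(B'')$. So $B''=B$. Both inclusions are then
equalities, nothing was replaced, and $B'=B$. In that case the only contributing term is
$e_{b_1}\cdots e_{b_\ell}$, and it contributes $1$.
\end{proof}

\begin{theorem}\label{bases}
Let $(B,L)$ run through the pairs with $L\subseteq\alpha(B)$. The elements
$\eta_Be_{\alpha(B)\setminus L}$ form an $R$-basis of $A$, and the elements $e_Ly_B$ form
an $R$-basis of $I^0$. Up to signs, these bases are dual under \eqref{pairing}.
\end{theorem}

\begin{proof}
Fix $k$ and consider the pairs with $|L|=k$. The corresponding elements lie in
$A_{\ell-k}$ and $(I^0)_{n-\ell+k}$. By Lemma~\ref{intervals}(3), the number of pairs is
the common rank of these free modules.

Suppose $\eta_Be_{\alpha(B)\setminus L}\cdot e_{L'}y_{B'}\ne0$. By Lemma~\ref{vanish},
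$L'\subseteq\alpha(B')\subseteq\alpha(B)$. Also $L'$ is disjoint from
$\alpha(B)\setminus L$, so $L'=L$. The product is then $\pm\theta_By_{B'}$. By
Lemma~\ref{delta}, the matrix of pairings is diagonal with entries $\pm1$, so both
families are bases.
\end{proof}

We can now read off the module structure of $I^0$. For $a\in\alpha(B')$ and $j\in[n]$, let
$\theta_{B'}^{a\to j}$ be the product $\theta_{B'}$ with its factor $e_a$ replaced by
$e_j$. Define
\begin{equation}\label{gamma}
\gamma(B,j;B',a)=\langle\theta_{B'}^{a\to j},F_B\rangle .
\end{equation}
To evaluate this number, form a directed graph whose vertices are the $\ell$ parts of
$F_B$ and a root. A factor $e_u-e_v$ of $\theta_{B'}^{a\to j}$ gives an edge from the part
of $v$ to the part of $u$, and a factor $e_u$ gives an edge from the root to the part of
$u$. The matrix in \eqref{det} is the incidence matrix of this graph with the root
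omitted. So $\gamma(B,j;B',a)$ is $\pm1$ if the graph is a tree, and $0$ otherwise.

\begin{corollary}\label{straighten}
For every $B$ and every $j\in[n]$,
\[
e_jy_B=\sum_{B'}\ \sum_{a\in\alpha(B')}\gamma(B,j;B',a)\,e_ay_{B'} .
\]
Moreover $\gamma(B,j;B',a)=0$ unless $\alpha(B')\supseteq\alpha(B)$.
\end{corollary}

\begin{proof}
Expand $e_jy_B$ in the basis of Theorem~\ref{bases}. Multiplication on the left by
$v=\eta_{B'}e_{\alpha(B')-a}$ kills every term of the expansion except the one in
$e_ay_{B'}$. Since $ve_a=\pm\theta_{B'}$ and $ve_j=\pm\theta_{B'}^{a\to j}$ with the same
sign, the coefficient of that term is \eqref{gamma}. The last statement follows from
Lemma~\ref{vanish}, because $\eta_{B'}$ divides $\theta_{B'}^{a\to j}$.
\end{proof}

\begin{example}\label{eight}
Take the running example of \cite{DY}, the matroid of rank $3$ on $[8]$ whose lines with
more than two points are $1234$, $167$, $258$, $378$ and $456$. Its \nbc-bases are as
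follows.
\[
\begin{array}{c|l}
\alpha(B)&B\\\hline
\{1,2,5\}&125\\
\{1,2\}&126,\ 127,\ 128\\
\{1,5\}&135,\ 145\\
\{1\}&136,\ 137,\ 138,\ 146,\ 147,\ 148,\ 157,\ 168
\end{array}
\]
The parts of $F_{136}$ are $\{6\}$, $\{3\}$ and $\{1,2,4,5,7,8\}$, so
$e_jy_{136}=e_1y_{136}$ for $j\ne3,6$. For $j=3,6$, the only products that contribute to
\eqref{gamma} are $\theta_{136}=(e_6-e_5)(e_3-e_2)e_1$, $\theta_{126}=(e_6-e_5)e_1e_2$ and
$\theta_{135}=(e_3-e_2)e_1e_5$. They give
\[
e_3y_{136}=e_1y_{136}+(e_1-e_2)y_{126},\qquad
e_6y_{136}=e_1y_{136}+(e_5-e_1)y_{135}.
\]
\end{example}

\section{A resolution of $I^0$}

Let $P_0$ be the free left $E$-module on symbols $[B]$, and define
$\varepsilon\colon P_0\to I^0$ by $\varepsilon[B]=y_B$. Call an element of $P_0$
\emph{normal} if it is an $R$-linear combination of the $e_L[B]$ with
$L\subseteq\alpha(B)$. By Theorem~\ref{bases}, the only normal element of
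$\ker\varepsilon$ is $0$.

For $j\in[n]$ define $E$-linear endomorphisms $U_j$ and $D_j$ of $P_0$ by
\[
U_j[B]=\sum_{B'}\sum_{a\in\alpha(B')}\gamma(B,j;B',a)\,e_a[B'],\qquad
D_j[B]=e_j[B]-U_j[B].
\]
Linearity is meant without signs, so that $D_j(v[B])=vD_j[B]$.
Corollary~\ref{straighten} says that $\varepsilon D_j=0$.

\begin{lemma}\label{anticommute}
We have $D_j[B]=0$ for $j\in\alpha(B)$. For all $i$ and $j$, we have $D_j^2=0$ and
$D_iD_j+D_jD_i=0$.
\end{lemma}

\begin{proof}
If $j\in\alpha(B)$, then $D_j[B]$ is a normal element of $\ker\varepsilon$, so it is $0$.
Next, expanding and using $e_ae_i=-e_ie_a$, we get
\[
D_iD_j[B]=\bigl(e_je_i[B]-e_jU_i[B]+e_iU_j[B]\bigr)+U_iU_j[B].
\]
The expression in parentheses changes sign when $i$ and $j$ are exchanged, and it vanishes
for $i=j$. By Corollary~\ref{straighten}, the last term is a combination of elements
$e_ae_{a'}[B'']$ with $a\in\alpha(B')\subseteq\alpha(B'')$ and $a'\in\alpha(B'')$, so it is
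normal. Thus $D_j^2[B]$ and $(D_iD_j+D_jD_i)[B]$ are normal elements of $\ker\varepsilon$.
\end{proof}

Let $x_1,\dots,x_n$ be commuting variables. For $k\ge0$ let $P_k$ be the free left
$E$-module on symbols $[B;m]$, where $m$ is a monomial of degree $k$ in the variables $x_j$
with $j\notin\alpha(B)$. Give $[B;m]$ the degree $n-\ell+k$, and identify $[B;1]$ with
$[B]$. We set $[B;m]=0$ if $x_a$ divides $m$ for some $a\in\alpha(B)$. Define
$d\colon P_k\to P_{k-1}$ by
\begin{equation}\label{differential}
d[B;m]=\sum_{j:\,x_j\mid m}\Bigl(e_j[B;m/x_j]
-\sum_{B'}\sum_{a\in\alpha(B')}\gamma(B,j;B',a)\,e_a[B';m/x_j]\Bigr).
\end{equation}
The following is our main result.

\begin{theorem}\label{resolution}
For every simple matroid and every commutative ring $R$, the sequence
\[
\cdots\xrightarrow{\ d\ }P_2\xrightarrow{\ d\ }P_1\xrightarrow{\ d\ }P_0
\xrightarrow{\ \varepsilon\ }I^0\longrightarrow0
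\]
is a free resolution of $I^0$ over $E$. It is linear, hence minimal.
\end{theorem}

\begin{proof}
Linearity is visible in \eqref{differential}, and $\varepsilon d=0$ because
$\varepsilon D_j=0$.

To see that $d^2=0$, consider $\widetilde P=P_0\otimes_RR[x_1,\dots,x_n]$ with the operator
$\tilde d=\sum_jD_j\otimes\delta_j$. Here $\delta_j$ sends a monomial $m$ to $m/x_j$ if
$x_j\mid m$, and to $0$ otherwise. The $\delta_j$ commute, so $\tilde d^2=0$ by
Lemma~\ref{anticommute}. Let $Z\subseteq\widetilde P$ be the $E$-submodule generated by the
$[B]\otimes m$ such that $x_a\mid m$ for some $a\in\alpha(B)$. For such a generator, the term
$j=a$ of $\tilde d([B]\otimes m)$ is zero by Lemma~\ref{anticommute}. The other terms involve
only elements $[B']\otimes m/x_j$ with $x_a\mid m/x_j$ and
$a\in\alpha(B)\subseteq\alpha(B')$. Hence $\tilde dZ\subseteq Z$. Since $\bigoplus_kP_k$ is
$\widetilde P/Z$ and $d$ is induced by $\tilde d$, we have $d^2=0$.

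For exactness we use a filtration. The augmented complex has an $R$-basis consisting of the
elements
\[
e_Ly_B\quad\text{and}\quad e_Le_S[B;m],\qquad
L\subseteq\alpha(B),\quad S\cap\alpha(B)=\emptyset .
\]
Assign to each of them the weight $|\alpha(B)|+|L|$. In $d(e_Le_S[B;m])$, the terms
$e_Le_Se_j[B;m/x_j]$ have the same weight. A nonzero term $e_Le_Se_a[B';m/x_j]$ has larger
weight, because $\alpha(B')\supseteq\alpha(B)$ and $L+a\subseteq\alpha(B')$ with $a\notin L$.
The map $\varepsilon$ sends $e_L[B]$ to $e_Ly_B$. If $S\ne\emptyset$, repeated use of
Corollary~\ref{straighten} writes $e_Le_Sy_B$ in terms of basis elements $e_{L'}y_{B'}$ with
$\alpha(B')\supseteq\alpha(B)$ and $|L'|=|L|+|S|$. These again have larger weight.

The weight therefore defines a finite filtration by subcomplexes of $R$-modules. The
associated graded complex is a direct sum of pieces indexed by $B$, $L$ and the monomial
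$\mu=m\prod_{j\in S}x_j$. For $\mu=1$ the piece is the isomorphism $Re_L[B]\to Re_Ly_B$. For
$\mu\neq1$ it is the exterior algebra on $\{e_j\mid x_j\text{ divides }\mu\}$, with
differential given by right multiplication by the sum of these generators. That sum is part
of a basis of the linear forms, so the piece is exact. Hence the augmented complex is exact.
\end{proof}

\begin{corollary}
If $R$ is a field, then $\Hom_E(P_\bullet,E)$ is the minimal injective resolution of $A$.
\end{corollary}

\begin{proof}
The algebra $E$ is self-injective. So $\Hom_E(-,E)$ is exact, it takes the $P_k$ to injective
modules, and it takes $I^0$ to $E/(I^0)^0=A$. Being a duality, it preserves minimality.
\end{proof}

\begin{example}
For the matroid of Example~\ref{eight},
\[
\rk P_k=\binom{k+4}{4}+5\binom{k+5}{5}+8\binom{k+6}{6},
\]
which gives $14,91,344,\dots$. For all $r,s\ge1$ we have, for instance,
\begin{align*}
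d[136;x_3^rx_6^s]={}&(e_3-e_1)[136;x_3^{r-1}x_6^s]-(e_1-e_2)[126;x_3^{r-1}x_6^s]\\
&+(e_6-e_1)[136;x_3^rx_6^{s-1}]-(e_5-e_1)[135;x_3^rx_6^{s-1}].
\end{align*}
\end{example}

\medskip
\noindent{\bf Remarks}
\begin{enumerate}
\item Counting symbols gives $\sum_k(\rk P_k)t^k=\sum_B(1-t)^{|\alpha(B)|-n}$. This equals
$T_M(1-t,0)/(1-t)^n$, where $T_M$ is the Tutte polynomial, and so recovers the Betti numbers
found in \cite{EPY}.
\item Formula \eqref{differential} has the shape of the Eliahou--Kervaire type resolutions of
monomial ideals in \cite{AHH,HT}. The inclusion $\alpha(B')\supseteq\alpha(B)$ plays the role
of Herzog and Takayama's regularity condition on the decomposition function.
\end{enumerate}

\section{Quadraticity and the characteristic}

From now on $R=\Z$ unless stated otherwise. Recall that $J$ is the ideal generated by $I_2$.

For a finite set $N$, let $\V_N\subset\Z^N$ be the span of the differences $e_a-e_b$. Write
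$\partial_{abc}=\partial(e_ae_be_c)$ and $\partial_{abcd}=\partial(e_ae_be_ce_d)$. These
symbols are alternating in their indices, and by \eqref{pure} they span $\Lambda^2\V_N$ and
$\Lambda^3\V_N$. From $\partial^2=0$ we get
\begin{equation}\label{five}
\partial_{abcd}=\partial_{ubcd}-\partial_{uacd}+\partial_{uabd}-\partial_{uabc}.
\end{equation}

A \emph{triple system} $\cH$ on $N$ is any set of $3$-element subsets of $N$. Define the
graded algebra
\[
Q(\cH)=\Lambda\V_N\big/\bigl(\partial_{abc}\mid\{a,b,c\}\in\cH\bigr).
\]
The relations in degree $3$ are spanned by the $\partial_{abcd}$ with $\{a,b,c\}\in\cH$.

We regard a simple matroid $M$ of rank at most $3$ as a \emph{linear space}: a finite set
with distinguished subsets of size at least $2$, the lines, such that any two points lie on
exactly one line. We write $Q(M)$ for the algebra of its system of collinear triples.

\begin{lemma}\label{Q}
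Let $M$ be a linear space.
\begin{enumerate}
\item If $M$ has rank $3$, then $I_3/J_3\cong Q_3(M)$, and the OS algebra of $M$ over a ring
$R$ is quadratic if and only if $Q_3(M)\otimes R=0$.
\item If the lines $ab$ and $cd$ have a common point in $M$, then $\partial_{abcd}=0$ in
$Q_3(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work over $R$, and let $\overline E$ be the subalgebra generated by the $e_a-e_b$. Then
$E=\overline E\oplus e_1\overline E$. The generators of $I$ and $J$ lie in $\overline E$,
where they generate ideals $\overline I$ and $\overline J$. We have
$\overline I_2=\overline J_2$, and $\overline I_3=\overline E_3$ because every $4$-set is
dependent. So $I_3/J_3=\overline E_3/\overline J_3=Q_3(M)\otimes R$. Since $I$ is generated
in degrees $2$ and $3$, this module vanishes exactly when $I=J$.

(2) Take $u$ in \eqref{five} to be the common point. Each term on the right has a repeated
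index or three collinear indices.
\end{proof}

For triple systems it is easy to prescribe $Q_3$.

\begin{lemma}\label{triples}
Every finitely generated abelian group $G$ is isomorphic to $Q_3(\cH)$ for some triple system
$\cH$.
\end{lemma}

\begin{proof}
Choose a finite connected simplicial $2$-complex $\Delta$ with $H_1(\Delta)\cong G$. After
barycentric subdivision, any three pairwise adjacent vertices span a face. Let $\tau$ be a
spanning tree of $\Delta$. Let $N$ consist of the vertices and two more points $o$ and $p$.
Let $\cH$ consist of the $2$-faces of $\Delta$ and of the triples $\{o,a,b\}$ such that
$\{a,b\}$ is an edge of $\tau$ or a pair of nonadjacent vertices.

Put $u_a=e_a-e_o$. Then $Q(\cH)=Q'\otimes\Lambda(u_p)$, where $Q'$ is the exterior algebra on
the vertices modulo $u_au_b$ for the pairs just described and $u_au_b+u_bu_c+u_cu_a$ for the
$2$-faces. Thus $Q'_2=H_1(\Delta,\tau)\cong G$. A monomial $u_au_bu_c$ vanishes in $Q'$ if two
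of its indices are nonadjacent. Otherwise $\{a,b,c\}$ is a face, and
$u_au_bu_c=u_a(u_au_b+u_bu_c+u_cu_a)=0$. So $Q'_3=0$ and $Q_3(\cH)=Q'_2u_p\cong G$.
\end{proof}

To turn a triple system into a linear space, we replace each point by a large set of points
that $Q_3$ cannot tell apart. Say that a family of lines contained in $W$ \emph{connects} $W$
if any two distinct points of $W$ are joined by a chain of lines of the family in which
consecutive lines meet.

\begin{lemma}\label{fat}
Let $M$ be a linear space on a nonempty set $N$, let $\cL$ be a set of its lines, and let
$r\ge1$. There is a linear space $M^+$ of rank $3$ on a set $N\sqcup W$, restricting to $M$ on
$N$, with the following properties.
\begin{enumerate}
\item A line of $M$ acquires a point of $W$ if and only if it belongs to $\cL$.
\item $(e_w-e_{w'})Q_2(M^+)=0$ for all $w,w'\in W$.
\item Each $x\in N$ lies on at least $r$ lines contained in $W+x$. There are $r$ pairwise
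disjoint families of lines contained in $W$, each of which connects $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=1+\sum_{L\in\cL}|L|$. Let $\Pi$ be the projective plane over a finite field of
order $q>5\kappa+|N|+2r$, and let $\lambda_0,\lambda_1$ be two of its lines. Identify $N$ with
a subset of $\lambda_0\setminus\lambda_1$, and choose distinct points
$t_L\in\lambda_1\setminus\lambda_0$ for $L\in\cL$. Call $\lambda_0$ and the lines $t_Lx$, for
$x\in L\in\cL$, \emph{bad}; there are $\kappa$ of them. Call the other lines of $\Pi$
\emph{good}. Let $W_0$ be the set of points on no bad line, and put
$W=W_0\cup\{t_L\mid L\in\cL\}$. A good line has at most $\kappa$ points outside $W_0$.

The lines of $M^+$ are the lines of $M$ not in $\cL$, the sets $L+t_L$ for $L\in\cL$, and the
intersections of good lines with $N\cup W$. Two points of $N\cup W$ span a bad line exactly
when both are in $N$, or they are $t_L$ and a point of $L$. These are the pairs covered by
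lines of the first two kinds, each pair once. So $M^+$ is a linear space of rank $3$, and (1)
holds.

For (2), let $a,b,c$ be distinct points of $M^+$, not all in $N$. We claim that
$\partial_{uabc}=0$ in $Q_3(M^+)$ for all $u\in W_0$ outside at most $\kappa$ lines of $\Pi$.
We may assume that $a,b,c$ are not collinear in $M^+$. Then two of them span a good line, for
otherwise they would be some $t_L$ and two points of $L$. Say $ab$ is good; it does not contain
$c$. Exclude the lines joining $c$ to the points of $ab$ outside $W_0$. For the remaining
$u\in W_0$, the line $uc$ is good and meets $ab$ in $W_0$. The claim follows from
Lemma~\ref{Q}(2).

Now let $w,w',x,y$ be distinct points with $w,w'\in W$. The claim applies to each of their
four triples. Since $5\kappa$ lines cannot cover $\Pi$, a single $u\in W_0$ serves for all
four, and \eqref{five} gives $\partial_{ww'xy}=0$. As $x$ and $y$ vary, these elements span
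$(e_w-e_{w'})Q_2(M^+)$.

For (3), the good lines through $x$ prove the first assertion. For the second, choose $r$
disjoint pairs of points in $\lambda_0\setminus N$. To a pair $\{s,s'\}$ assign the lines other
than $\lambda_0$ through $s$ or $s'$. They are good and miss $N$. Every point of $W$ is on one
of the lines through $s$. Since $q>2\kappa$, any two of those are met in points of $W_0$ by a
common line through $s'$. So each family connects $W$.
\end{proof}

\begin{proposition}\label{blowup}
For every triple system $\cH$ on $[k]$, $k\ge2$, there is a simple matroid $M$ of rank $3$ with
$Q_3(M)\cong Q_3(\cH)$.
\end{proposition}

\begin{proof}
We build linear spaces $M_s$ on $W_1\sqcup\dots\sqcup W_s$ for $s=1,\dots,k$. The space $M_1$
is a point, and $M_s=M_{s-1}^+$ comes from Lemma~\ref{fat} with $r=k$ and $W_s=W$. To specify
$\cL$ at each step, define the \emph{type} of a line to be the set of $i$ such that the line
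meets $W_i$.

When $W_j$ is created, we reserve for each $s>j$ a family $\cF_{js}$ of lines connecting $W_j$
(empty for $j=1$) and, for each $i<j$, a line $L_{ijs}$ of type $\{i,j\}$. By
Lemma~\ref{fat}(3) this can be done without reserving any line twice. At step $s$ we take
\[
\cL=\bigcup_{j<s}\cF_{js}\ \cup\ \{L_{ijs}\mid i<j<s,\ \{i,j,s\}\in\cH\}.
\]
By Lemma~\ref{fat}(1), a reserved line stays unchanged until the step for which it was
reserved.

Let $M=M_k$, with ground set $N$. A line that first appears in $M_s$ has at most one point
outside $W_s$, and afterwards it is enlarged at most once. So the types with more than two
elements are exactly the members of $\cH$. Consequently the map
$\Lambda\V_N\to\Lambda\V_{[k]}$ that collapses each $W_j$ to $j$ takes the ideal defining
$Q(M)$ onto the ideal defining $Q(\cH)$. Its kernel is generated by the $e_w-e_{w'}$ with $w,w'$
in the same $W_j$. It therefore suffices to prove, by induction on $s$, that
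\[
(e_w-e_{w'})Q_2(M_s)=0\qquad\text{for }w,w'\in W_j,\ j\le s .
\]

This is trivial for $j=1$, and for $j=s>1$ it is Lemma~\ref{fat}(2). Let $1<j<s$. Since
$\cF_{js}$ connects $W_j$, we may assume that $w$ and $w'$ lie on a line of $\cF_{js}$. In $M_s$
this line has a point $t\in W_s$. We must show that $\partial_{ww'xy}=0$ for all $x,y$. If
neither $x$ nor $y$ is in $W_s$, this already holds in $Q_3(M_{s-1})$. If $x\in W_s$, say, then
the case $j=s$ gives $\partial_{ww'xy}=\partial_{ww'ty}$, which vanishes because $w,w',t$ are
collinear.
\end{proof}

Lemmas~\ref{Q} and~\ref{triples} and Proposition~\ref{blowup} together prove the following.

\begin{theorem}\label{universal}
For every finitely generated abelian group $G$ there is a simple matroid of rank $3$ with
$I_3/J_3\cong G$. Its OS algebra over a commutative ring $R$ is quadratic if and only if
$G\otimes R=0$.\qed
\end{theorem}

\begin{corollary}
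For a simple matroid, the characteristics in which the OS algebra is not quadratic form either
the set of all characteristics or a finite set of primes. Every finite set of primes occurs in
rank $3$.
\end{corollary}

\begin{proof}
Since $A$ is free over $\Z$, the OS algebra over a field $K$ is quadratic exactly when
$(I/J)\otimes K=0$. The group $I/J$ is finitely generated, which gives the first statement. For
the second, take $G=\Z/m$ with $m$ the product of the given primes.
\end{proof}

\section{Torsion for arrangements}

The matroids of Section 5 are assembled from planes over finite fields. We now produce torsion
using only rational points.

Let $N\subset\Q^2$ be finite and nonempty, and let $p$ be the point at infinity of the vertical
lines. We regard $N$ and $N+p$ as linear spaces. A \emph{secant} of $N$ is a line through at
least two of its points. Let $\xi\colon\Q^2\to\Q$ be the first coordinate. Let $K(N)$ be the
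simplicial complex on $\xi(N)$ whose faces are the sets $\xi(S)$, where $S\subseteq N$ lies on a
nonvertical line. Its $1$-skeleton is a complete graph, so its group of $1$-cycles is
$\Lambda^2\V_{\xi(N)}$.

\begin{lemma}\label{link}
There is an exact sequence, natural for inclusions of sets $N$,
\[
Q_3(N)\longrightarrow Q_3(N+p)\longrightarrow H_1(K(N))\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Contraction with the coordinate dual to $e_p$ maps $\Lambda^3\V_{N+p}$ onto $\Lambda^2\V_N$,
with kernel $\Lambda^3\V_N$. It sends $\partial_{abcp}$ to $\partial_{abc}$. So the cokernel of
$Q_3(N)\to Q_3(N+p)$ is the quotient of $\Lambda^2\V_N$ by those $\partial_{abc}$ for which
$\{a,b,c,p\}$ contains a collinear triple. The ones in which two of $a,b,c$ have the same first
coordinate span the kernel of $\Lambda^2\V_N\to\Lambda^2\V_{\xi(N)}$. The others map to the
boundaries of the $2$-faces of $K(N)$.
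\end{proof}

Call a point $v\in\Q^2\setminus N$ \emph{admissible} for $N$ in either of two cases:
$\xi(v)\in\xi(N)$ and $v$ is on no nonvertical secant, or $\xi(v)\notin\xi(N)$ and $v$ is on at
most two secants.

\begin{lemma}\label{split}
If $v$ is admissible for $N$, then $H_1(K(N))\to H_1(K(N+v))$ is split injective.
\end{lemma}

\begin{proof}
In the first case the complex does not change. In the second, $K(N+v)$ is obtained by attaching
a cone over a subcomplex $K'$ that is the union of all vertices and at most two simplices. The
components of $K'$ are contractible. So $H_1(K')=0$ in the exact sequence
\[
H_1(K')\to H_1(K(N))\to H_1(K(N+v))\to\widetilde H_0(K')\to0,
\]
and $\widetilde H_0(K')$ is free.
\end{proof}

\begin{lemma}\label{kill}
Let $a,b,c,d\in N$. By successively adjoining admissible points, one can enlarge $N$ to a set
$N'$ such that $\partial_{abcd}=0$ in $Q_3(N')$.
\end{lemma}

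\begin{proof}
We may assume that the four points are distinct and no three are collinear. At most one side of
the triangle $abd$ is vertical, so after relabeling $ad$ and $bd$ are not. Consider the finite
family of lines consisting of the secants of $N$ and the vertical lines that meet $N$. Choose a
nonvertical rational line $\lambda$ through $c$ that is parallel to no member of the family and
contains no intersection point of two members other than $c$. Let $u,v,w$ be its intersections
with $ab$, $ad$, $bd$. They are distinct, and each lies on exactly one member of the family.

Then $u$ is admissible for $N$. The point $v$ has a new first coordinate, and the only secants of
$N+u$ through it are $ad$ and $\lambda$. Likewise $w$ has a new first coordinate and lies only on
the secants $bd$ and $\lambda$ of $N+u+v$. Put $N'=N\cup\{u,v,w\}$. Since $u$ is on $ab$,
\eqref{five} gives $\partial_{abcd}=\partial_{ubcd}-\partial_{uacd}$ in $Q_3(N')$. Both terms
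vanish by Lemma~\ref{Q}(2), because $uc$ meets $bd$ at $w$ and $ad$ at $v$.
\end{proof}

Write $\Gamma_k\pi$ for the $k$th term of the lower central series of a group $\pi$.

\begin{theorem}\label{rational}
For every finite abelian group $G$ there is a central arrangement in $\mathbb C^3$, defined over
$\Q$, such that $G$ is a direct summand of $I_3/J_3$. If $\pi$ is the fundamental group of its
complement, then $G$ is also a direct summand of $\Gamma_3\pi/\Gamma_4\pi$.
\end{theorem}

\begin{proof}
Choose a finite, connected, pure $2$-dimensional simplicial complex $\Delta$ with
$H_1(\Delta)\cong G$, and label its vertices by integers. For each $2$-face in turn, choose a
nonvertical rational line and mark on it the three points whose first coordinates are the
vertices of the face. Choose the line so that it avoids the points marked earlier and the three
new points avoid the earlier nonvertical secants. Let $N_0$ be the set of marked points. Then
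$K(N_0)$ is $\Delta$ with the missing edges added, so $G$ is a summand of $H_1(K(N_0))$.

Apply Lemma~\ref{kill} to each quadruple of $N_0$ in turn. We get $N\supseteq N_0$ such that
$Q_3(N_0)\to Q_3(N)$ is zero. By Lemma~\ref{link}, the map $Q_3(N_0+p)\to Q_3(N+p)$ factors
through $H_1(K(N_0))$, and the composite
\[
H_1(K(N_0))\longrightarrow Q_3(N+p)\longrightarrow H_1(K(N))
\]
is induced by inclusion. It is split injective by Lemma~\ref{split}. So $G$ is a summand of
$Q_3(N+p)$, which is $I_3/J_3$ for the arrangement dual to the points $N+p$.

For the second statement put $V=E_1$. The holonomy Lie ring $\mathfrak h$ is the free Lie ring on
$V^*$ modulo the ideal generated by $I_2^\perp\subseteq\Lambda^2V^*$. Porter and Suciu \cite{PS}
proved that $\mathfrak h_3\cong\Gamma_3\pi/\Gamma_4\pi$ over $\Z$ for every complex arrangement.
The degree $3$ part of the free Lie ring is the cokernel of the Jacobi map
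$\Lambda^3V^*\to V^*\otimes\Lambda^2V^*$. Hence $\mathfrak h_3$ is the cokernel of
$\Lambda^3V^*\to V^*\otimes I_2^*$. This map is the transpose of the multiplication
$V\otimes I_2\to E_3$, whose cokernel is $E_3/J_3\cong I_3/J_3\oplus A_3$. By the Smith normal
form, the cokernels of an integer matrix and of its transpose have isomorphic torsion subgroups.
So $G$ is a summand of $\mathfrak h_3$.
\end{proof}

\medskip
\noindent{\bf Remarks}
\begin{enumerate}
\item Theorems~\ref{universal} and~\ref{rational} contradict the torsion-freeness claimed in
\cite{Ma}. The argument there rests on the assertion that, for a suitable order of the ground
set, the reduced Gr\"obner basis of $I$ has as many elements of a given degree as a minimal
generating set. This already fails for the matroid on seven points whose $3$-point lines are
$a_1a_2a_3$, $b_1b_2b_3$ and $oa_ib_i$ for $i=1,2,3$. Here $Q_3$ is spanned by the
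$\partial_{oc_1c_2c_3}$ with $c_i\in\{a_i,b_i\}$. Each of them vanishes by Lemma~\ref{Q}(2), so
there are no cubic minimal generators. But no line meets all the others, so the matroid is not
supersolvable. By \cite{BZ}, every order then has a minimal broken circuit with three elements,
and hence a cubic element in its reduced Gr\"obner basis.
\item In Theorem~\ref{rational} the group $I_3/J_3$ may also have a free part, so we do not
obtain an arrangement whose OS algebra is quadratic in some characteristics and not in others.
Nor do we claim that these arrangements are hypersolvable, which is the case of main interest in
\cite{MMP}.
\end{enumerate}

\end{document}
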